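\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}
\setlist{topsep=4pt,itemsep=3pt,parsep=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\crefname{claim}{Claim}{Claims}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IS}{\textsc{Independent Set}}
\newcommand{\IP}{\textsc{Independent Pattern}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\pred}{pred}

\title{The Parameterized Complexity of Independent Set\\ when Excluding Semi-Ladder Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
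Dreier, M\"ahlmann, and Siebertz proved that \IS{} is fixed-parameter tractable on every graph class that excludes both a half-graph and a co-matching. We show that both patterns can be allowed, provided that they are not assembled into a two-dimensional obstruction, which we call a \emph{semi-ladder crossing}. On every crossing-free class, a maximum-weight independent set of size $k$ can be found in time $f(k)\cdot n^{2.4}$.

Crossing-free classes include all classes of bounded cham-width. This answers a question of Bergougnoux, Hamm, Jaffke, and Lima, and no decomposition has to be given. They also include all monadically dependent classes.

The algorithm handles vertex lists, weights, and an arbitrary pattern of required non-edges. For this general problem its range is optimal: the problem is W[1]-hard on every hereditary class that is not crossing-free.
\end{abstract}

\section{Introduction}

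Deciding whether a graph has $k$ pairwise non-adjacent vertices is W[1]-complete~\cite{DF95}, so fixed-parameter algorithms can be expected only on restricted graph classes. Dreier, M\"ahlmann, and Siebertz~\cite{DMS26} studied restrictions given by bipartite patterns. Two of their patterns matter here. Distinct vertices $x_1,\dots,x_t,y_1,\dots,y_t$ \emph{semi-induce}
\begin{itemize}
\item a \emph{half-graph} of order $t$ if $x_iy_j$ is an edge exactly when $i\le j$, and
\item a \emph{co-matching} of order $t$ if $x_iy_j$ is an edge exactly when $i\ne j$.
\end{itemize}
A class is \emph{half-graph-free} if its semi-induced half-graphs have bounded order. It is \emph{semi-ladder-free} if this holds for both patterns. The main algorithmic result of~\cite{DMS26} is the following.

\begin{theorem}[\cite{DMS26}]\label{thm:dms}
On every semi-ladder-free class, \IS{} can be solved in time $f(k)\cdot n^2$ for some function $f$.
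\end{theorem}

Excluding only one of the two patterns does not suffice~\cite{DMS26}. Still, the presence of a large half-graph or co-matching is not by itself a reason for hardness, since both occur in graphs of bounded clique-width. We identify the arrangement of these patterns that has to be excluded.

\subsection*{Contribution 1: Tractability on crossing-free classes}

Two vertices \emph{conflict} if they are equal or adjacent, and they are \emph{compatible} otherwise. For $r\ge1$, a \emph{semi-ladder $r$-crossing} of order $s$, or \emph{$r$-crossing} for short, consists of vertices $a_p$, $b_q$, and $c^\ell_{pq}$, for $p,q\in[s]$ and $\ell\in[r]$, with the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item $a_p$ is compatible with $c^1_{pq}$, and it conflicts with $c^1_{p'q}$ whenever $p<p'$.
\item For $\ell<r$, the vertices $c^\ell_{pq}$ and $c^{\ell+1}_{p'q'}$ are compatible if and only if $(p,q)=(p',q')$.
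\item $b_q$ is compatible with $c^r_{pq}$, and it conflicts with $c^r_{pq'}$ whenever $q<q'$.
\end{enumerate}
Nothing is required of other pairs. Thus the $a_p$ read off the rows of an array, the $b_q$ read off its columns, and co-matchings carry the array from one end to the other. A class is \emph{crossing-free} if, for every $r$, the $r$-crossings in its graphs have bounded order.

We solve a generalization of \IS{} that we call \IP. The input is a graph $G$, a graph $H$ on a set $[k]$ of \emph{variables}, and for each variable $i$ a list $V_i\subseteq V(G)$ with weights $w_i\colon V_i\to\mathbb Z$. A \emph{solution} is a tuple $(v_1,\dots,v_k)\in V_1\times\dots\times V_k$ such that $v_i$ and $v_j$ are compatible for every edge $ij$ of $H$. We seek a solution of maximum weight $\sum_i w_i(v_i)$, if there is any. The parameter is $k$. Up to the sign of the weights, this is the minimum-cost list homomorphism problem from $H$ to the complement of $G$. Taking $H=K_k$ gives \IS{} and its weighted and multicolored variants.

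\begin{theorem}\label{thm:main}
On every crossing-free class, \IP, and in particular \IS, can be solved in time $f(k)\cdot n^{2.4}$ for some function $f$.
\end{theorem}

The exponent is slightly larger than in \cref{thm:dms}, but the hypothesis is much weaker. Recall that a class has bounded \emph{cham-width}~\cite{BHJL25} if its graphs have branch decompositions in which no large half-graph or co-matching runs across a cut.

\begin{theorem}\label{thm:classes}
The following classes are crossing-free:
\begin{enumerate}[label=(\alph*)]
\item every class of bounded cham-width, and in particular every semi-ladder-free class;
\item every monadically dependent class;
\item every class of graphs $(V,E_1\cup E_2)$, where $(V,E_1)$ comes from a fixed crossing-free class and $(V,E_2)$ from a fixed semi-ladder-free class.
\end{enumerate}
\end{theorem}

For example, (b) and (c) cover the graphs obtained by adding the edges of a $K_{t,t}$-free graph to a graph of bounded twin-width. The algorithm need not know which edges were added. Part (a) answers a question of Bergougnoux, Hamm, Jaffke, and Lima~\cite{BHJL25} that was left open in~\cite{DMS26}.

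\begin{corollary}\label{cor:cham}
There is a computable function $f$ such that \IS{} can be solved in time $f(k,w)\cdot n^{2.4}$ on graphs of cham-width $w$. The input consists only of the graph and $k$.
\end{corollary}

Passing to complements gives the corresponding results for \textsc{Clique}.

\subsection*{Contribution 2: A matching hardness result}

Among hereditary classes, and assuming $\mathrm{FPT}\ne\mathrm{W[1]}$, the crossing-free classes are exactly those on which \IP{} is fixed-parameter tractable.

\begin{theorem}\label{thm:hard}
Let $\CC$ be a hereditary class that is not crossing-free. Then \IP{} is W[1]-hard on $\CC$, even with polynomially bounded weights. If $\CC$ is also half-graph-free, then it is W[1]-hard to decide whether any solution exists.
\end{theorem}

This theorem does not extend to plain \IS. Bipartite graphs contain $1$-crossings of every order, yet \IS{} is polynomial on them. We also do not classify the unweighted version of \IP{} on classes with large half-graphs.

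\subsection*{Related work}

\paragraph{Connections to sparsity theory.}
Fabia\'nski, Pilipczuk, Siebertz, and Toru\'nczyk~\cite{FPST19} and Guillemot~\cite{Gui25} developed algorithms for semi-ladder-free classes. The exchange argument in \cref{lem:loose} resembles a step of the progressive exploration of~\cite{FPST19}. \Cref{lem:predict} uses the relation between semi-ladders and chains of intersections, which also underlies~\cite{Gui25}.

\paragraph{Connections to width measures.}
Cham-width belongs to the $\mathcal F$-branchwidth framework of Eiben et al.~\cite{EGHJK22}. Algorithms for such parameters usually run a dynamic program over a decomposition. We use the decomposition only in the analysis, to rule out crossings.

\paragraph{Connections to model theory.}
Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT26}, building on their work with Pilipczuk~\cite{DMPT26}, recently solved first-order model checking on monadically dependent classes. This gives unweighted \IS{} on those classes in time $f(k)\cdot n^{3+\eps}$. Their range is incomparable with that of \cref{thm:dms}. \Cref{thm:main} covers both ranges, and its proof uses neither result. Our obstructions are one-sided versions of the crossings that occur in the characterization of monadic dependence in~\cite{DMT24}, from which we take the name and the use of Ramsey's theorem on arrays. The sampling argument of \cref{lem:compose} is close in spirit to the bound on neighborhood complexity in~\cite{DEMMPT24}. \Cref{lem:types} is a form of regularity for bounded VC-dimension (see~\cite{LS10}), and we order our error parameters as in the strong regularity lemma~\cite{AFKS00}.

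\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$. The closed neighborhood $N[v]$ is the set of vertices that conflict with $v$. Additions and comparisons of weights take unit time. Boolean $M\times M$ matrices can be multiplied in time $O(M^{2.376})$~\cite{CW90}.

Let $K^d_{s,s}$ be obtained from $K_{s,s}$ by replacing the edges with internally disjoint paths of length $d$. We use the following weak form of a theorem of Janzer, whose proof is effective.

\begin{theorem}[\cite{Jan19}]\label{thm:janzer}
For all $s,d\ge2$ there is a computable constant $K_0$ such that every $m$-vertex graph without a subgraph $K^d_{s,s}$ has at most $K_0m^{1+1/d}$ edges.
\end{theorem}

We view a crossing as an array of vertices $c^\ell_{pq}$ with \emph{layers} $\ell=0,\dots,r+1$, where $c^0_{pq}=a_p$ and $c^{r+1}_{pq}=b_q$. An array is \emph{homogeneous} if adjacency and equality of $c^\ell_{pq}$ and $c^{\ell'}_{p'q'}$ depend only on $\ell$, $\ell'$, and the signs of $p-p'$ and $q-q'$. By the product Ramsey theorem~\cite{GRS90}, every array whose order exceeds a computable function of $r$ and $m$ has $m$ rows and $m$ columns on which it is homogeneous.

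A \emph{weak $r$-crossing} is defined like an $r$-crossing, with (C2) relaxed as follows: $c^\ell_{pq}$ is compatible with $c^{\ell+1}_{pq}$, and it conflicts with $c^{\ell+1}_{p'q'}$ whenever both $p\ne p'$ and $q\ne q'$.

\begin{lemma}\label{lem:weak}
For all $r,s$ there is a computable $s'$ such that every graph with a weak $r$-crossing of order $s'$ has an $r'$-crossing of order $s$ for some $r'\le r$.
\end{lemma}

\begin{proof}
Pass to a weak crossing of order $s+r$ whose layers $1,\dots,r$ form a homogeneous array. Suppose that (C2) fails between layers $\ell$ and $\ell+1$.

Assume first that it fails within a row. Then $c^\ell_{pq}$ is compatible with $c^{\ell+1}_{pq'}$ for all $q<q'$, or for all $q>q'$. Let $q_0$ be the first or the last column, respectively. Set $a_p:=c^\ell_{pq_0}$, keep only the layers after $\ell$, and discard column $q_0$ and one row. This is a weak $(r-\ell)$-crossing. If (C2) fails within a column, we symmetrically take new vertices $b_q$ from an extreme row of layer $\ell+1$ and obtain a weak $\ell$-crossing.

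Both operations decrease $r$, decrease the order by one, and keep the inner layers homogeneous. Hence (C2) holds after fewer than $r$ operations.
\end{proof}

\section{Examples of crossing-free classes}

A \emph{branch decomposition} of $G$ is a tree of maximum degree three with leaf set $V(G)$. Each tree edge defines a cut $(X,Y)$ of $G$. The cham-width of $G$ is at most $w$ if, in some branch decomposition, no such cut has a half-graph or co-matching of order $w+1$ with one side in $X$ and the other in $Y$.

A class is \emph{monadically dependent} if there is no first-order formula $\varphi(x,y)$ with unary predicates such that every relation $D\subseteq[m]^2$ equals $\{(p,q):\varphi(a_p,b_q)\}$ for suitable vertices $a_p,b_q$ in some coloring of a graph from the class.

\begin{proof}[Proof of \cref{thm:classes}]
(a) Let $G$ have cham-width at most $w$ and an $r$-crossing of order $m\ge3(r+1)4^{w+2}$. The $a_p$ are distinct by (C1), so some cut $(X,Y)$ of the decomposition has at least $m/3$ of them on each side. We may assume that $Y$ contains at least half of the $b_q$. Choose at least $m/3$ pairs $(p,q)$, in distinct rows and distinct columns, with $a_p\in X$ and $b_q\in Y$. Each sequence $c^0_{pq},\dots,c^{r+1}_{pq}$ has a step from $X$ to $Y$, and at least $4^{w+2}$ of them have one between the same two layers.

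By (C1)--(C3), these steps $(x_h,y_h)\in X\times Y$ can be ordered so that $x_hy_h$ is a non-edge and $x_hy_{h'}$ is an edge for $h<h'$. Ramsey's theorem gives $w+2$ indices on which the pairs $x_hy_{h'}$ with $h>h'$ are all edges or all non-edges. This yields a co-matching or a half-graph of order $w+1$ across the cut, a contradiction.

(b) Suppose that a class has $r$-crossings of unbounded order. Take homogeneous ones and mark each layer by a unary predicate. For $c=c^1_{pq}$, consider the vertices of layer $0$ compatible with $c$. By homogeneity, either $a_p$ is the only one, or they are the $a_{p'}$ with $p'\ge p$. In the second case, $a_p$ is the unique one whose set of conflicting vertices in layer $1$ is inclusion-maximal. So the map $c^1_{pq}\mapsto a_p$ is first-order definable. The same holds for $c^r_{pq}\mapsto b_q$, and by (C2) for $c^\ell_{pq}\mapsto c^{\ell+1}_{pq}$. One more predicate, marking the $c^1_{pq}$ with $(p,q)\in D$, now defines any relation $D$.

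(c) Take a large $r$-crossing of $(V,E_1\cup E_2)$ that is homogeneous in $(V,E_2)$. If it is a weak crossing of $(V,E_1)$, then \cref{lem:weak} bounds its order. Otherwise $c^\ell_{pq}c^{\ell+1}_{p'q'}\in E_2$ for some $0\le\ell\le r$, $p\ne p'$, and $q\ne q'$. Along the diagonal or the antidiagonal of these two layers we find compatible pairs $(x_h,y_h)$ with $x_hy_{h'}\in E_2$ for $h<h'$. By homogeneity, any equality $x_h=y_{h'}$ would force $x_2=y_2$, so the two sides are disjoint. They contain a large co-matching or half-graph of $(V,E_2)$, which again bounds the order.
\end{proof}

\section{Hardness of Independent Pattern for classes with crossings}

We reduce from \textsc{Clique}. The weights serve to turn the inequalities in (C1) and (C3) into equalities.

\begin{proof}[Proof of \cref{thm:hard}]
Fix $r$ such that $\CC$ has $r$-crossings of unbounded order. A homogeneous $r$-crossing is described by one of finitely many tables of adjacencies and equalities. One table occurs for unbounded orders, and hence for all orders. Let $G_m$ be the graph induced by the crossing of order $m$ with this table. It belongs to $\CC$ and can be constructed in time polynomial in $m$. By (C1)--(C3), the $a_p$ are distinct, the $b_q$ are distinct, and so are the entries of each inner layer.

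Let $J$ be a graph on $[m]$ in which we seek a clique of size $k$. For $1\le i\le j\le k$, put
\[
D_{ij}=\begin{cases}\{(p,p):p\in[m]\}&\text{if } i=j,\\ \{(p,q):pq\in E(J)\}&\text{if } i<j.\end{cases}
\]
The pattern $H$ has variables $x_1,\dots,x_k$ with list $\{a_p:p\in[m]\}$ and $y_1,\dots,y_k$ with list $\{b_q:q\in[m]\}$. For $i\le j$, connect $x_i$ to $y_j$ by a path with $r$ new variables. The $\ell$th of them has list $\{c^\ell_{pq}:(p,q)\in D_{ij}\}$. Start with all weights zero. For each path, add
\begin{itemize}
\item $-p$ to the weight of $a_p$ at $x_i$, and $p$ to the weight of $c^1_{pq}$ at the first new variable;
\item $-q$ to the weight of $b_q$ at $y_j$, and $q$ to the weight of $c^r_{pq}$ at the last new variable.
\end{itemize}

Consider a solution in $G_m$ that assigns $a_{p_i}$ to $x_i$ and $b_{q_j}$ to $y_j$. By (C2), the new variables on the path from $x_i$ to $y_j$ share one index pair $(p,q)\in D_{ij}$. By (C1) and (C3), we have $p\le p_i$ and $q\le q_j$. The path contributes $(p-p_i)+(q-q_j)\le0$ to the weight. So in a solution of weight at least zero, $(p_i,q_j)\in D_{ij}$ for all $i\le j$. Then $p_i=q_i$ for all $i$, and $p_1,\dots,p_k$ form a clique in $J$. Conversely, every $k$-clique gives a solution of weight zero. The pattern has $O(rk^2)$ variables, which proves the first statement.

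If $\CC$ is half-graph-free, then in the chosen table $a_p$ also conflicts with $c^1_{p'q}$ for $p>p'$, since otherwise these two layers would contain large half-graphs. The same applies to the columns. Every solution then has $(p,q)=(p_i,q_j)$ on each path, so the weights are not needed.
\end{proof}

\section{FPT Independent Pattern for crossing-free classes}

The following statement implies \cref{thm:main}. Together with the bound in the proof of \cref{thm:classes}(a), it also implies \cref{cor:cham}.

\begin{theorem}\label{thm:algo}
There are a computable function $f$ and an algorithm for \IP{} with the following guarantee. If $G$ has no $r$-crossing of order $s$ for any $r\le8(k+1)^2$, then the running time is at most $f(k,s)\cdot n^{2.4}$. The number $s$ need not be given.
\end{theorem}

Assume for now that $s$ is known. By \cref{lem:weak}, we may increase it so that $s\ge2$ and
\begin{equation}\label{eq:free}
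G\text{ has no weak $r$-crossing of order $s$ for any } r\le 8(k+1)^2.\tag{$*$}
\end{equation}
The algorithm is recursive. Let $k_0$ be the initial number of variables and set $\beta=1/(50k_0)$. From now on, $k\le k_0$ is the current number. A \emph{constant} is a number computable from $k_0$, $s$, and any explicitly named parameters. The $O$-notation hides such constants.

An instance with an empty list has no solution and is discarded. We treat the lists as disjoint, by tagging each vertex with its variable. Tagged vertices inherit their conflicts from $G$. Put $M=\sum_i|V_i|$ and $\mu_i(X)=|X\cap V_i|/|V_i|$. Sets of pairs in $V_i\times V_j$ are measured by $\mu_i\times\mu_j$.

A \emph{box} is a product $U=U_1\times\dots\times U_k$ with $U_i\subseteq V_i$. Its \emph{cost} is
\[
\Bigl(\frac1M\sum_i|U_i|\Bigr)^{2.38}\prod_i\mu_i(U_i)^\beta .
\]
We use three immediate bounds.
\begin{enumerate}[label=(B\arabic*)]
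\item A box with some list of measure at most $\sigma$ costs at most $\sigma^\beta$.
\item A box with all lists of measure at most $\sigma$ costs at most $\sigma^{2.38}$.
\item Boxes as in (B1) that are pairwise disjoint in every coordinate cost at most $\sigma^\beta$ in total.
\end{enumerate}

A \emph{cover} of a set of solutions consists of boxes and of \emph{candidate} solutions. Each member of the set must lie in one of the boxes or weigh at most as much as some candidate. The cost of the cover is the total cost of its boxes. A computation is \emph{efficient} if it takes time $O(M^{2.38})$, apart from $O(1)$ calls that solve instances obtained by deleting at least one variable and shrinking lists. The algorithm rests on the next lemma.

\begin{lemma}\label{lem:key}
If $k\ge2$, then a cover of all solutions of cost at most $1/2$ can be computed efficiently.
\end{lemma}

\begin{proof}[Proof of \cref{thm:algo}]
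For $k=1$, return a heaviest vertex. Otherwise compute the cover, recurse on each box, and return the best of the candidates and the recursive answers.

Let $\Phi=M^{2.38}\prod_i|V_i|^\beta$ be the potential of an instance. Restricting to a box multiplies $\Phi$ by the cost of the box. Deleting variables and shrinking lists does not increase $\Phi$. Let $C$ bound the constants in the definition of efficiency. By induction on $k$ and $M$, the running time is at most $f_k\Phi$, where $f_1=O(1)$ and $f_k=2C(1+f_{k-1})$, because
\[
C\Phi+Cf_{k-1}\Phi+\tfrac12f_k\Phi=f_k\Phi .
\]
Initially $\Phi\le(k_0n)^{2.38}n^{0.02}$, as required.

In the constructions below, \eqref{eq:free} is needed only to bound costs and running times. The output is a cover in any case. If $s$ is unknown, we therefore try $s=2,3,\dots$ and abort each run that exceeds its time bound.
\end{proof}

The following four subsections prove \cref{lem:key}. Throughout, the lists $V_i$ and the measures $\mu_i$ stay fixed, and $k\ge2$.

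\subsection{Tight and loose edges}

A \emph{labeling} declares each edge of $H$ to be \emph{tight}, \emph{loose}, or \emph{open}. A box $U$ is \emph{$\eta$-consistent} with a labeling if
\begin{itemize}
\item for each tight edge $ij$, the compatible pairs in $U_i\times U_j$ have measure at most $\eta$, and
\item for each loose edge $ij$, the conflicting pairs in $U_i\times U_j$ have measure at most $\eta$.
\end{itemize}
Sub-boxes inherit this property. \Cref{lem:key} is the case of the next lemma in which all edges are open and $\gamma=1/2$.

\begin{lemma}\label{lem:labels}
For every labeling and every rational $\gamma\in(0,1)$ there is a constant $\eta>0$ such that the solutions in any $\eta$-consistent box can be covered efficiently at cost at most $\gamma$.
\end{lemma}

We begin with the only case that uses weights or recursive calls.

\begin{lemma}\label{lem:loose}
\Cref{lem:labels} holds if there is a partition of $[k]$ into non-empty sets $P,Q$ such that all edges between $P$ and $Q$ are loose.
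\end{lemma}

\begin{proof}
For $i\in P$, remove from $U_i$ each vertex $x$ with $\mu_j(U_j\cap N[x])>\sqrt\eta$ for some edge $ij$ with $j\in Q$. By Markov's inequality, each list loses measure at most $k\sqrt\eta$. One box for each $i$ covers the solutions that use a removed vertex.

Compute an optimal solution $(x_i)_{i\in P}$ for $H[P]$ in the remaining lists. If none exists, we are done. Then compute its best extension to $Q$, if any, and make it a candidate. Both calls have fewer variables. For each edge $ij$ with $i\in P$ and $j\in Q$, output the box in which $U_j$ is replaced by $U_j\cap N[x_i]$.

In a remaining solution outside these boxes, we can replace the $P$-part by $(x_i)_{i\in P}$ without creating a conflict or losing weight. So the candidate is at least as heavy. By (B1), the cost is at most $2k^2(k\sqrt\eta)^\beta$, which is at most $\gamma$ for small $\eta$.
\end{proof}

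\subsection{Walks along tight edges}

The \emph{link graph} of a box $U$ has vertex set $\bigcup_iU_i$. It joins $x\in U_i$ to $y\in U_j$ if $ij$ is tight and $x,y$ are compatible. Let $B(v)$ be the set of vertices reachable from $v$ in this graph by a walk of length between $1$ and $k+1$. The box is \emph{$\lambda$-clean} if $\mu_j(B(v))\le\lambda$ for all $v$ and $j$.

A \emph{route} is a walk $\pi=(i_0,\dots,i_d)$ in $H$ along tight edges. A \emph{$\pi$-walk} is a walk in the link graph that visits $U_{i_0},\dots,U_{i_d}$ in this order. Let $R_\pi\subseteq U_{i_0}\times U_{i_d}$ be the set of endpoint pairs of $\pi$-walks. The \emph{$\pi$-degree} of $x$ is $\mu_{i_d}(\{y:(x,y)\in R_\pi\})$.

Set $\eps=1/(8(k+1))$. Without crossings, sparse relations remain almost as sparse when they are composed.

\begin{lemma}\label{lem:compose}
There is a constant $K$ with the following property. Let $\pi$ be a route of length $d$, where $2\le d\le k+1$, and let $0<\delta\le1$. If all degrees for routes of lengths $1,\dots,d-1$ are at most $\delta$, then $R_\pi$ has measure at most $K\delta^{1-\eps}$.
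\end{lemma}

\begin{proof}
Let $m=\lceil1/(4\delta)\rceil$. Draw independent uniform samples $x_1,\dots,x_m\in V_{i_0}$ and $y_1,\dots,y_m\in V_{i_d}$. For $z\in U_{i_1}$, say that $x_a$ \emph{sees} $z$ if they are adjacent in the link graph, and that $y_b$ \emph{sees} $z$ if an $(i_1,\dots,i_d)$-walk leads from $z$ to $y_b$. Each sample sees a fixed $z$ with probability at most $\delta$.

Call the second vertex of a $\pi$-walk its \emph{pivot}. Define a bipartite graph $F$ on the $2m$ samples, regarded as distinct objects. Join $x_a$ to $y_b$ if some $\pi$-walk between them has a pivot that no other sample sees, and fix one such walk. Given $(x_a,y_b)\in R_\pi$, this happens with probability at least $1-2(m-1)\delta\ge1/2$. So if $R_\pi$ has measure $\alpha$, the expected number of edges of $F$ is at least $\alpha m^2/2$.

We claim that $F$ contains no $K^{1/\eps}_{s,s}$. Suppose that it does, with branch vertices $a_p$ and $b_q$. In the path from $a_p$ to $b_q$, replace each edge by its fixed walk. This gives a walk $c^0_{pq},\dots,c^{r+1}_{pq}$ with $r=d/\eps-1<8(k+1)^2$. By parity, all $a_p$ lie on the same side of $F$, so these walks follow a common route.

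Suppose that $c^\ell_{pq}$ and $c^{\ell+1}_{p'q'}$ are compatible. Then they are adjacent in the link graph. Positions $\ell$ and $\ell+1$ lie in a stretch between a sample and a neighboring pivot. Switching from one walk to the other shows that the sample of this stretch in one walk sees the pivot in the other. By the definition of $F$, this sample lies on both paths. That is impossible if $p\ne p'$ and $q\ne q'$, since the paths are then disjoint. For $\ell=0$ the sample is $a_p$, which forces $p=p'$. For $\ell=r$ it is $b_{q'}$, which forces $q=q'$. Hence the walks form a weak $r$-crossing of order $s$, contradicting \eqref{eq:free}.

\Cref{thm:janzer} now gives $\alpha m^2/2\le K_0(2m)^{1+\eps}$, so $\alpha\le32K_0\delta^{1-\eps}$.
\end{proof}

\begin{lemma}\label{lem:clean}
There are constants $\kappa,\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$. Let $U$ be a box in which the compatible pairs of each tight edge have measure at most $\delta$. In time $O(M^{2.376})$, we can compute a $\sqrt\delta$-clean box $U'\subseteq U$ and cover the solutions in $U\setminus U'$ at cost at most $\delta^\kappa$.
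\end{lemma}

\begin{proof}
Put $\delta_d=\delta^{1-3d\eps}$. For $d=1,\dots,k+1$ in turn, delete every vertex whose current $\pi$-degree exceeds $\delta_d$ for some route $\pi$ of length $d$. This needs $O(1)$ Boolean matrix products. After round $d$, all degrees for routes of lengths $1,\dots,d$ are at most $\delta_d$.

At the start of round $d$, each $R_\pi$ with $\pi$ of length $d$ has measure at most $\delta^\eps\delta_d$. For $d=1$ this follows from the assumption. For $d>1$ and $K\le\delta^{-\eps}$, \cref{lem:compose} bounds the measure by
\[
K\delta_{d-1}^{1-\eps}\le\delta^{-2\eps}\delta_{d-1}=\delta^\eps\delta_d .
\]
So each route causes the deletion of measure at most $\delta^\eps$.

There are at most $k^{k+3}$ routes of the lengths considered. By (B1), the solutions that use a deleted vertex lie in $k$ boxes of total cost at most $k(k^{k+3}\delta^\eps)^\beta$. In the final box, $\mu_j(B(v))\le k^{k+3}\delta_{k+1}=k^{k+3}\delta^{5/8}$. Take $\kappa=\eps\beta/2$ and $\delta_0$ small enough.
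\end{proof}

\begin{lemma}\label{lem:tight}
\Cref{lem:labels} holds if the tight edges form a connected graph on $[k]$.
\end{lemma}

\begin{proof}
We work in rounds with $\delta=\eta,\eta/2,\eta/4,\dots$. At the start of a round, the compatible pairs of each tight edge have measure at most $\delta$. First make the box $\sqrt\delta$-clean by \cref{lem:clean}.

For each ordered tight edge $(i,j)$, call $x\in U_i$ \emph{big} if its neighbors in $U_j$, in the link graph, have measure greater than $\delta/2$. Greedily choose a maximal set of big vertices whose neighborhoods in $U_j$ are pairwise disjoint. There are at most $2/\delta$ of them. For each chosen vertex $x_0$, output the box with lists $U_l\cap B(x_0)$ for $l\in[k]$.

Every big vertex has a common neighbor with some chosen $x_0$. Every solution is connected in the link graph. Hence a solution that uses a big vertex lies within some $B(x_0)$ and is covered. By (B2), the new boxes cost at most $(2k^2/\delta)\delta^{1.19}=2k^2\delta^{0.19}$ in total. Now delete all big vertices, which establishes the invariant for $\delta/2$.

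After a round with $\delta\le1/M$, the link graph has no edges, so no solution remains. The time is $O(M^{2.376}\log M)$. The cost is at most the sum of $\delta^\kappa+2k^2\delta^{0.19}$ over $\delta=\eta,\eta/2,\dots$, which is at most $\gamma$ for small $\eta$.
\end{proof}

\subsection{Types and predictions}

To handle open edges, we describe vertices by their conflicts with a set of constant size.

\begin{lemma}\label{lem:types}
There are sets $Z_1\subseteq Z_2\subseteq\cdots$ of tagged vertices, with $|Z_t|$ bounded by a constant $\zeta(t)$, such that the following holds. Call $\tau_t(x)=N[x]\cap Z_t$ the \emph{type} of $x$ at \emph{precision} $t$. Each $x\in V_i$ has a \emph{representative} $\hat x\in V_i$ at precision $t$, depending only on $i$ and $\tau_t(x)$, such that
\[
\mathop{\mathbb E}_{x\sim\mu_i}\ \mu_j\bigl(N[x]\sd N[\hat x]\bigr)\le1/t\qquad\text{for all } i,j\in[k].
\]
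For constant $t$, these objects can be computed in time $O(M^2)$.
\end{lemma}

\begin{proof}
The closed neighborhoods shatter no set $\{a_1,\dots,a_s,b_1,\dots,b_s\}$. Otherwise, vertices $c_{pq}$ that conflict with all of its members except $a_p$ and $b_q$ would form a $1$-crossing of order $s$. By the Sauer--Shelah lemma~\cite{Sau72,She72}, there are at most $(|Z|+1)^{2s}$ sets $N[x]\cap Z$ for any $Z$.

Start with $Z=Z_{t-1}$, where $Z_0=\varnothing$. Partition each list into classes according to $N[x]\cap Z$. For a variable $i$, draw $x\sim\mu_i$ and then draw $x'$ uniformly from the class of $x$. As long as there are $i$ and $z$ with $\Pr\bigl(z\in N[x]\sd N[x']\bigr)>1/(kt)$, add $z$ to $Z$.

The binary entropy of $p$ is at least $2p(1-p)$. So each addition raises the entropy of $N[x]\cap Z$, for $x\sim\mu_i$, by more than $1/(kt)$, and it lowers this entropy for no variable. The sum of the $k$ entropies is at most $2sk\log_2(|Z|+1)$. Hence the process stops after a constant number of additions. Let $Z_t$ be the resulting set.

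Now $\mathbb E\sum_j\mu_j(N[x]\sd N[x'])\le1/t$ for each $i$. In each class, take as representative the $x'$ that minimizes the average of this sum over $x$ in the class. All quantities are obtained in quadratic time from the numbers of conflicts between each vertex and each class.
\end{proof}

A sequence of sets $S_1,\dots,S_m$ is a \emph{semi-ladder} if there are elements $z_1,\dots,z_m$ with $z_p\notin S_p$ for all $p$, and $z_p\in S_{p'}$ for $p<p'$. In a family without long semi-ladders, a type of high precision can be predicted from one of much lower precision.

\begin{lemma}\label{lem:predict}
Let $t_0\le\dots\le t_m$, and let $\TT$ be a family of subsets of $Z_{t_m}$. For $0\le h<m$ and $A\subseteq Z_{t_h}$, define
\[
\pred_{h,A}(\TT)=\{z\in Z_{t_{h+1}} : z\in S\text{ for all } S\in\TT\text{ with } A\subseteq S\}.
\]
If $\TT$ contains no semi-ladder of length $m$, then for every $S\in\TT$ there are $h$ and $A$ with $S\cap Z_{t_{h+1}}=\pred_{h,A}(\TT)$.
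\end{lemma}

\begin{proof}
Put $A_h=S\cap Z_{t_h}$. Then $\pred_{h,A_h}(\TT)\subseteq A_{h+1}$. Suppose that this inclusion is strict for every $h<m$. Choose $z_h\in A_{h+1}$ and $S_h\in\TT$ with $A_h\subseteq S_h$ and $z_h\notin S_h$. For $h<h'$ we have $z_h\in A_{h'}\subseteq S_{h'}$. So $S_0,\dots,S_{m-1}$ is a semi-ladder.
\end{proof}

\subsection{Open edges}

In the remaining case we aim for one of two outcomes. Either an open edge becomes tight or loose, or all coordinates of a solution determine a common type. In the second case we can split all lists according to this type and apply (B3).

\begin{proof}[Proof of \cref{lem:labels}]
We use induction on the number of open edges. By \cref{lem:loose,lem:tight}, we may assume that the tight and open edges together connect $[k]$, while the tight edges alone do not. In particular, there is an open edge. For $\gamma'\in(0,1)$, let $\eta^*(\gamma')\le1$ be a constant that works for cost $\gamma'$ and all labelings with fewer open edges.

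We choose $\eta$ last, subject to finitely many constant upper bounds. No other constant below depends on $\eta$. By \cref{lem:clean}, at cost $\eta^\kappa\le\gamma/2$ we may assume that the given box $U$ is $\lambda$-clean, where $\lambda=\sqrt\eta$. It remains to cover its solutions at cost $\gamma/2$.

\begin{claim}\label{cl:split}
Let $ij$ be open, let $X\subseteq U_i$ and $O\subseteq U_j$, and let $x_0$ be a vertex. Suppose that $\eta\le\eta^*(\gamma')$ and that the pairs $(x,y)\in X\times O$ with $y\in N[x]\sd N[x_0]$ have measure at most $\eta^*(\gamma')$. Then the solutions in $U$ with $v_i\in X$ and $v_j\in O$ can be covered efficiently at cost at most $2\gamma'$.
\end{claim}

\begin{proof}
Restrict $U_i$ to $X$. If we restrict $U_j$ to $O\cap N[x_0]$, we can relabel $ij$ as tight. If we restrict it to $O\setminus N[x_0]$, we can relabel $ij$ as loose. The induction hypothesis applies to both boxes.
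\end{proof}

Let $\pi$ be a route that is a path, possibly of length zero. Two $\pi$-walks are \emph{separated} if no edge of the link graph joins a vertex of one to a vertex of the other. In that case, the $\ell$th vertex of each conflicts with the $(\ell+1)$st vertex of the other. Since a $\pi$-walk has at most $k$ vertices, cleanness gives the following.
\begin{enumerate}[label=(S)]
\item For every $\pi$-walk $W$, each $\pi$-walk that starts outside $\bigcup_{v\in W}B(v)$ is separated from $W$. The excluded start vertices have measure at most $k\lambda$.
\end{enumerate}

A \emph{position} is a pair $(P,i)$ with $i\in P\subseteq[k]$, and $i$ is its \emph{leader}. Call the components of the graph of tight edges on $[k]$ the \emph{tight components}. We allow two kinds of steps.
\begin{itemize}
\item A \emph{join} leads to $(P\cup\{u\},i)$, where $u\notin P$ lies in the tight component of $i$.
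\item A \emph{move} leads to $(P\cup\{l\},l)$, where $ij$ is an open edge and $l$ lies in the tight component of $j$.
\end{itemize}
Contract the tight components and take a closed walk along open edges that visits all of them. Let its edges be $i_1j_1,i_2j_2,\dots$, each traversed from $i_h$ to $j_h$. Start at $(\{i_1\},i_1)$ and move through the leaders $i_1,i_2,\dots$. At each leader, join all missing variables of its tight component. This fixes a sequence of positions. In the last one, $P=[k]$ and the leader is incident with an open edge.

A \emph{task} of precision $t$ at $(P,i)$ is a family of maps $g_u\colon V_u\to2^{Z_t}$, for $u\in P$, with $g_i=\tau_t$. Its solutions are the solutions in $U$ that satisfy
\[
g_u(v_u)=\tau_t(v_i)\qquad\text{for all } u\in P.
\]
At the first position this condition is vacuous. So the following claim, applied with cost $\gamma/2$, completes the proof.

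\begin{claim}\label{cl:tour}
For every position in the sequence and every rational $\gamma\in(0,1)$, there is a constant $t$ such that, if $\eta$ is below a suitable constant, the solutions of any task of precision $t$ at this position can be covered efficiently at cost at most $\gamma$.
\end{claim}

\begin{proof}
We proceed backwards along the sequence. If precision $t$ suffices, then so does any higher precision, because we can intersect all values of the maps with $Z_t$.

\medskip\noindent\emph{The last position.}
Let $i$ be the leader and $ij$ an open edge. Put $\sigma=(\gamma/2)^{1/\beta}$ and $\gamma'=\gamma\sigma/4$. Choose $t\ge1/\eta^*(\gamma')$ and require $\eta\le\eta^*(\gamma')$. For $S\subseteq Z_t$, let $U^S$ be the box with lists $U_u\cap g_u^{-1}(S)$. These boxes contain all solutions of the task and are disjoint in every coordinate.

Output those with $\mu_i(U^S_i)\le\sigma$. By (B3), they cost at most $\gamma/2$. At most $1/\sigma$ boxes remain. For each, apply \cref{cl:split} with $X=U^S_i$, $O=U_j$, and $x_0$ the representative of type $S$ in $V_i$. Its hypothesis holds by \cref{lem:types}. This costs at most $2\gamma'/\sigma=\gamma/2$.

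\medskip\noindent\emph{Preparing a step.}
Now let the position be $(P,i)$, and assume the claim for the next position, whose leader is $l$. In a join, $l=i$ and $u$ denotes the joining variable. In a move, put $u=i$.

Let $m=s2^s$ and $t_0=1$. For $0\le h<m$, choose $t_{h+1}\ge t_h$ so that tasks of precision $t_{h+1}$ at the next position can be covered at cost at most
\[
\gamma\big/\bigl(3m2^{\zeta(t_h)}\bigr).
\]
Then one such task for each pair $(h,A)$ with $A\subseteq Z_{t_h}$ can be covered at total cost at most $\gamma/3$.

Below we assign to each $x\in V_u$ a family $\TT(x)$ of subsets of $Z_{t_m}$. Call $x$ \emph{bad} if $\TT(x)$ contains a semi-ladder of length $m$. Call a solution of the task \emph{predictable} if $v_u$ is not bad and $\tau_{t_m}(v_l)\in\TT(v_u)$. By \cref{lem:predict}, every predictable solution satisfies
\begin{equation}\label{eq:pred}
\tau_{t_{h+1}}(v_l)=\pred_{h,A}(\TT(v_u))\qquad\text{for some }(h,A).
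\end{equation}
Put $L=2^{\zeta(t_m)}$ and $\theta_1=(\gamma/3)^{1/\beta}L^{-m}$. For both kinds of steps, we will show that
\begin{equation}\label{eq:rare}
\mu_u\bigl(\{x: S_1,\dots,S_m\in\TT(x)\}\bigr)<\theta_1\qquad\text{for every semi-ladder } S_1,\dots,S_m.
\end{equation}
There are at most $L^m$ such sequences. So by (B1), the solutions with $v_u$ bad lie in one box of cost at most $\gamma/3$, which we output.

\medskip\noindent\emph{A join.}
Take $t=t_m$, and fix a path $\pi$ of tight edges from $u$ to $i$. Let
\[
\TT(x)=\{\tau_{t_m}(y):(x,y)\in R_\pi\}.
\]
Every solution of the task with $v_u$ not bad is predictable. For each $(h,A)$, form the task with
\[
g'_u(x)=\pred_{h,A}(\TT(x))\qquad\text{and}\qquad g'_{u'}(x)=g_{u'}(x)\cap Z_{t_{h+1}}\quad(u'\in P).
\]
By \eqref{eq:pred}, these tasks contain all predictable solutions.

To prove \eqref{eq:rare}, require $s^2k\lambda<\theta_1$. Suppose that the set in \eqref{eq:rare} has measure at least $\theta_1$, and let $z_1,\dots,z_m$ witness the semi-ladder. For $q=1,\dots,s$, choose $x_q$ in this set and, for each $p\in[s]$, a $\pi$-walk $W_{pq}$ from $x_q$ to a vertex of type $S_p$. By (S), we can choose $x_q$ so that these walks are separated from all $W_{p'q'}$ with $q'<q$. Write $W_{pq}$ backwards as $c^1_{pq},\dots,c^r_{pq},b_q$, and set $a_p=z_p$. The types give (C1), and separation gives the other required conflicts. This is a weak $r$-crossing of order $s$ with $1\le r<k$, contradicting \eqref{eq:free}.

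\medskip\noindent\emph{A move.}
Let $ij$ be the open edge of the move. Fix a path $\pi$ of tight edges from $j$ to $l$, possibly of length zero. For $S\subseteq Z_{t_m}$, let
\[
O_S=\{y\in U_j:\text{some $\pi$-walk leads from $y$ to a vertex $y'$ with }\tau_{t_m}(y')=S\}.
\]
For $q=1,\dots,s$, define in this order
\[
\gamma_q=\frac{\gamma\theta_q}{12smL},\qquad
\rho_q=\frac{\eta^*(\gamma_q)}3,\qquad
\theta_{q+1}=\theta_q\,2^{-m-2}\Bigl(\frac{\rho_q}4\Bigr)^m .
\]
Choose $t\ge\max_q1/\rho_q$, and require $\eta\le\rho_q$ and $smk\lambda\le\rho_q/4$ for all $q$. Using representatives at precision $t$, define pseudometrics on $V_i$ by
\[
d_S(x,x')=\mu_j\bigl(O_S\cap(N[\hat x]\sd N[\hat x'])\bigr).
\]
Call $x$ \emph{$(S,q)$-heavy} if the closed $d_S$-ball of radius $\rho_q$ around $x$ has measure at least $\theta_q/(2m)$. Let $\TT(x)$ consist of the sets $S\subseteq Z_{t_m}$ such that $x$ is not $(S,q)$-heavy for any $q\in[s]$.

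The family $\TT(x)$ depends only on $\tau_t(x)$. So we may regard $\TT$ as a function of types, whose value is empty on sets that are not types of vertices in $V_i$. For each $(h,A)$, form the task with
\[
g'_l=\tau_{t_{h+1}}\qquad\text{and}\qquad g'_{u'}(x)=\pred_{h,A}\bigl(\TT(g_{u'}(x))\bigr)\quad(u'\in P\setminus\{l\}).
\]
By \eqref{eq:pred}, these tasks contain all predictable solutions.

Next we cover the solutions for which $S=\tau_{t_m}(v_l)$ is not in $\TT(v_i)$. In such a solution, $v_j\in O_S$ and $v_i$ is $(S,q)$-heavy for some $q$. For each $S$ and $q$, choose a maximal set of $(S,q)$-heavy vertices at pairwise $d_S$-distance greater than $2\rho_q$. Their balls of radius $\rho_q$ are disjoint, so there are at most $2m/\theta_q$ of them. Every $(S,q)$-heavy vertex is within distance $2\rho_q$ of a chosen vertex $x_0$. Apply \cref{cl:split} to
\[
X=\{x\in U_i:d_S(x,x_0)\le2\rho_q\},\qquad O=O_S,\qquad\text{and the vertex }\hat x_0.
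\]
By \cref{lem:types} and the triangle inequality, the measure in its hypothesis is at most $2\rho_q+1/t\le\eta^*(\gamma_q)$. The total cost is at most $\sum_qL\cdot(2m/\theta_q)\cdot2\gamma_q=\gamma/3$.

It remains to prove \eqref{eq:rare}. Suppose that it fails for $S_1,\dots,S_m$, with witnesses $z_1,\dots,z_m$. Let $X_1$ be the set in \eqref{eq:rare} and let $I_1=[m]$. In round $q=1,\dots,s$, we have $X_q\subseteq X_1$ and $I_q\subseteq[m]$ with $\mu_i(X_q)\ge\theta_q$ and $|I_q|\ge m2^{1-q}$. We find $x_q\in X_q$, sets $X_{q+1}\subseteq X_q$ and $I_{q+1}\subseteq I_q$ satisfying the same bounds for $q+1$, and $\pi$-walks $W_{pq}$ for $p\in I_{q+1}$, such that
\begin{enumerate}[label=(\roman*)]
\item $W_{pq}$ ends in a vertex of type $S_p$ and is separated from all walks of earlier rounds, and
\item the first vertex $y_{pq}$ of $W_{pq}$ is compatible with $\hat x_q$ and conflicts with $\hat x$ for all $x\in X_{q+1}$.
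\end{enumerate}

No vertex of $X_q$ is $(S_p,q)$-heavy for any $p$. Hence at least half of the pairs $(x,x')\in X_q^2$ satisfy $d_{S_p}(x,x')>\rho_q$ for all $p$. For each such pair, either it or its reverse satisfies
\begin{equation}\label{eq:direction}
\mu_j\bigl((O_{S_p}\cap N[\hat x'])\setminus N[\hat x]\bigr)>\rho_q/2
\end{equation}
for at least half of the $p\in I_q$. So at least a quarter of all pairs in $X_q^2$ have the latter property. By averaging and the pigeonhole principle, there are $x_q\in X_q$, a set $I_{q+1}$ containing at least half of $I_q$, and a set $X'\subseteq X_q$ of measure at least $\theta_q2^{-m-2}$, such that \eqref{eq:direction} holds for $x=x_q$, all $x'\in X'$, and all $p\in I_{q+1}$.

Let $D$ be the set of start vertices that (S) excludes for the walks of earlier rounds. Then $\mu_j(D)\le smk\lambda\le\rho_q/4$. Draw $y_{pq}\sim\mu_j$ independently for $p\in I_{q+1}$. For each $x'\in X'$, with probability at least $(\rho_q/4)^m$ we have
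\[
y_{pq}\in\bigl(O_{S_p}\cap N[\hat x']\bigr)\setminus\bigl(N[\hat x_q]\cup D\bigr)\qquad\text{for all } p\in I_{q+1}.
\]
Fix an outcome for which this holds on a set $X_{q+1}\subseteq X'$ of measure at least $\theta_{q+1}>0$. Let $W_{pq}$ be a walk witnessing $y_{pq}\in O_{S_p}$. Then (i) and (ii) hold.

After $s$ rounds, keep $s$ rows $p\in I_{s+1}$. Write $W_{pq}$ backwards as $c^1_{pq},\dots,c^r_{pq}$, so that $c^r_{pq}=y_{pq}$ and $1\le r\le k$. Set $a_p=z_p$ and $b_q=\hat x_q$. Property (i) gives (C1) and the weak form of (C2). By (ii), $b_q$ is compatible with $c^r_{pq}$ and conflicts with $c^r_{pq'}$ for $q'<q$. Reversing the order of the columns gives (C3). This contradicts \eqref{eq:free} and proves \eqref{eq:rare}.

\medskip\noindent\emph{Efficiency.}
Each step creates constantly many tasks and applies \cref{cl:split} constantly many times. The sets $O_S$, and the families $\TT(x)$ of a join, are found by one backward search along $\pi$ for each type. The distances $d_S$ involve only constantly many representatives. Testing whether a vertex is bad concerns a family of constant size. So the remaining work takes time $O(M^2)$.
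\end{proof}

This proves \cref{lem:labels}, and with it \cref{lem:key} and \cref{thm:algo}.
\end{proof}

\end{document}
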